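\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\BC}{\mathcal{B}}

\begin{document}

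\title[$p$-parts of degrees and Sylow $p$-subgroups]
{The number of $p$-parts of character degrees and the structure of Sylow $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The It\^o--Michler theorem describes the Sylow $p$-subgroup $P$ of a finite group $G$ whose character degrees all have the same $p$-part. For groups with $m$ different $p$-parts, Isaacs, Moret\'o, Navarro and Tiep conjectured that $P$ has at most $m+1$ character degrees. We show that there is no bound at all: for every prime $p$, the number of degrees of $P$ can be arbitrarily large while $m=5$ and $G$ has at most $16$ degrees. We then prove that only large non-abelian composition factors can cause this. If $G$ is $p$-solvable, or more generally if its non-abelian composition factors are of bounded size at $p$, then $m$ bounds both $\log_p|G:\OB_{p',p}(G)|_p$ and the number of degrees of $P$.
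\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P\in\Syl_p(G)$. We write $\cd(G)$ for the set of degrees of the complex irreducible characters of $G$, and
$$\cd_p(G):=\{\chi(1)_p \mid \chi\in\Irr(G)\}$$
for the set of their $p$-parts. By the It\^o--Michler theorem, $|\cd_p(G)|=1$ exactly when $P$ is normal and abelian. This theorem has been developed in two directions. In the first, fewer characters are inspected: the real ones in \cite{DNT}, the constituents of $(1_P)^G$ in \cite{MN}, and only the $p$-rational or the strongly real constituents of $(1_P)^G$ in the recent paper of Dolfi, Tiep and Zeng \cite{DTZ}. In the second, $p$ is allowed to divide some degrees, and one asks how much of the conclusion survives. The largest member of $\cd_p(G)$ bounds $|P:\OB_p(G)|$, by \cite{MW} for solvable groups and by \cite{YQ} in general. The smallest positive height in a block is the subject of the Eaton--Moret\'o conjecture, on which see \cite{AGNS} and \cite{LWZZ}.

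This paper is about the \emph{size} of $\cd_p(G)$. Isaacs, Moret\'o, Navarro and Tiep \cite{IMNT} studied the groups with a single degree divisible by $p$, and showed that $P$ is then close to being normal and close to being abelian. For arbitrary groups their conjecture, as recorded in \cite[Conjecture 4.3]{Mo}, is that
\begin{equation}\label{conj}
|\cd(P)|\leq|\cd_p(G)|+1.
\end{equation}
Moret\'o \cite[Conjecture 4.6]{Mo} has proposed the same inequality for a $p$-block, with a defect group in place of $P$ and the set of character heights in place of $\cd_p(G)$.

Both conjectures are false, and they remain false whatever function is put on the right-hand side.

\begin{thmA}
Let $p$ be a prime and $n$ a positive integer. Then there exist a power $q$ of $p$ and a finite group $G$, having only one $p$-block, for which the following statements hold.
\begin{enumerate}[\rm(1)]
\item $\cd_p(G)=\{1,q,q^2,q^3,q^4\}$ and $|\cd(G)|\leq 16$.
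\item A Sylow $p$-subgroup of $G$ has at least $n$ different character degrees.
\item $\CC G\cong\CC G^*$ for a group $G^*$ whose Sylow $p$-subgroups have exactly six character degrees.
\end{enumerate}
\end{thmA}

By (1), it does not help to count the degrees divisible by $p$, or all the degrees, in place of their $p$-parts.

The groups in Theorem A satisfy $G/\OB_p(G)\cong\SL_2(q)$, with $q$ large. Our other two theorems show that a large simple section is unavoidable. Let $s_p(G)$ be the least integer $s\geq0$ such that $|\Aut(S)|_p\leq p^s$ for every non-abelian composition factor $S$ of $G$ of order divisible by $p$. Thus $s_p(G)=0$ if and only if $G$ is $p$-solvable. The first of the two theorems concerns normality.

\begin{thmB}
There is a function $g$ of two variables with the following property. If $p$ is any prime and $G$ is a finite group with $|\cd_p(G)|\leq m$ and $s_p(G)\leq s$, then
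$$|G:\OB_{p',p}(G)|_p\leq p^{g(m,s)}.$$
\end{thmB}

\begin{thmC}
Let $G$ be a finite group with $|\cd_p(G)|\leq m$ and $s_p(G)\leq s$, and let $P\in\Syl_p(G)$. Then
$$|\cd(P)|\leq \bigl(2g(m,s)+1\bigr)m.$$
If $G$ is $p$-solvable, then $|\cd(P)|$ is bounded in terms of the number of character heights in the principal $p$-block of $G$.
\end{thmC}

Unlike the results of \cite{MW} and \cite{YQ}, Theorem B makes no assumption on how large the $p$-parts of the degrees are. The groups $\SL_2(p^f)$ show that its dependence on $s$ cannot be removed, and the Frobenius groups $\mathsf{C}_r\rtimes\mathsf{C}_{p^f}$ show that $\OB_{p',p}(G)$ cannot be replaced by $\OB_p(G)$; both families have $m=2$. The bound in Theorem C cannot be lowered to $m+1$ even for solvable groups, see Remark \ref{solv}. The function $g$ given by our proof grows very quickly, and we do not determine its best value. Nor do we know whether five is the least number of $p$-parts for which $|\cd(P)|$ is unbounded.

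Theorem A is proved in Section 3 by an explicit construction. It rests on an action of $\SL_2(q)\times E$, for a suitable $p$-group $E$, in which certain point stabilizers are embedded diagonally. These stabilizers all have order $q$, but they meet a Sylow $p$-subgroup in the eigenspaces of an arbitrary additive map of $\FF_q$. For Theorem B we bound the rank of a $p$-group acting coprimely on a chief factor by its number of orbit sizes (Section 4); this is in the spirit of Keller's work \cite{Ke} on the derived length. We then use a module in characteristic $p$ to turn bounds on the rank into bounds on the order (Section 5). Theorems B and C depend on the classification of finite simple groups, mainly through \cite{YQ}. Theorem A does not.

\section{Preliminaries}

All groups are finite and $p$ is a prime. We put
$$h(G):=\{\log_p\chi(1)_p\mid\chi\in\Irr(G)\},$$
so that $|h(G)|=|\cd_p(G)|$ and $h(G/N)\subseteq h(G)$ for $N\unlhd G$. A quantity is \emph{bounded in terms of} some parameters if it is at most a function of these parameters which does not depend on $p$. All such functions are taken to be non-decreasing.

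The \emph{rank} of a $p$-group is the least $r$ such that all its subgroups can be generated by $r$ elements. The rank of $D$ is at most the sum of the ranks of $N$ and $D/N$, for $N\unlhd D$.

\begin{lem}\label{rank}
If every elementary abelian subgroup of a $p$-group $D$ has rank at most $r$, then $D$ has rank at most $3r^2$.
\end{lem}

\begin{proof}
A maximal abelian normal subgroup $B$ of $D$ has rank at most $r$, and $D/B$ embeds in $\Aut(B)$. A $p$-group of automorphisms of an abelian $p$-group of rank at most $r$ can be generated by $r(5r-1)/2$ elements \cite[Lemma 5]{Ro}.
\end{proof}

\begin{lem}\label{cliff}
\begin{enumerate}[\rm(i)]
\item Let $G=V\rtimes K$ with $V$ abelian. Then $\Irr(G)$ is parametrized by the $K$-orbits of pairs $(w,\xi)$ with $w\in\Irr(V)$ and $\xi\in\Irr(K_w)$. The character labelled by $(w,\xi)$ has degree $|K:K_w|\,\xi(1)$.
\item Let $G=K\rtimes D$, where $K$ is a $p'$-group and $D$ is a $p$-group. Then $\cd_p(G)$ consists of the numbers $|D:D_\theta|\,\xi(1)$ with $\theta\in\Irr(K)$ and $\xi\in\Irr(D_\theta)$.
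\item Let $N\unlhd G$ with $|G:N|_p=p^a$. If $\chi\in\Irr(G)$ lies over $\theta\in\Irr(N)$, then $\theta(1)_p\leq\chi(1)_p\leq p^a\theta(1)_p$. In particular $|h(N)|\leq(a+1)|h(G)|$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) and (ii) the characters $w$ and $\theta$ extend to their inertia groups, so the Clifford correspondence and Gallagher's theorem apply. Part (iii) follows from Clifford's theorem and \cite[Corollary 11.29]{Is}.
\end{proof}

The next result is the main theorem of \cite{YQ} on character degrees, in the case $\OB_p(G)=1$. The letter $k$ denotes this constant throughout the paper.

\begin{thm}[Yang--Qian]\label{YQ}
There is an absolute constant $k\geq 1$ such that, if $\OB_p(G)=1$ and $|G|_p=p^\ell$, then $h(G)$ meets the interval $[\ell/k,\ell]$.
\end{thm}

It will be combined with the following observation.

\begin{lem}\label{scale}
Let $\mathcal H$ be a set of at most $m$ non-negative integers, let $c\geq1$, and let $\varphi$ be a non-decreasing function on $[0,\infty)$ with $\varphi(x)\geq x$. Suppose that $0=\ell_0\leq\ell_1\leq\cdots\leq\ell_t$ satisfy
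$$\ell_{i+1}\leq\varphi(\ell_i)\quad(0\leq i<t),\qquad \mathcal H\cap[\ell_i/c,\ell_i]\neq\varnothing\quad(0\leq i\leq t).$$
Then $\ell_t$ is bounded in terms of $m$, $c$ and $\varphi$.
\end{lem}

\begin{proof}
Put $b_0=0$ and $b_{j+1}=\varphi(cb_j)$, and suppose that $\ell_t>b_m$. For $0\leq j<m$ let $i$ be least with $\ell_i>cb_j$. Then $i\geq1$ and $\ell_i\leq\varphi(\ell_{i-1})\leq b_{j+1}$, so $\mathcal H$ meets $(b_j,b_{j+1}]$. Since also $0\in\mathcal H$, we get $|\mathcal H|>m$, a contradiction.
\end{proof}

\section{Proof of Theorem A}

Let $F=\FF_q$, where $q\geq4$ is a power of $p$, and let $\psi\colon F\to F$ be any additive map. Write the vectors of $M=F^4$ as $(x,y,z)$, with $x,z\in F$ and $y=(y_1,y_2)\in F^2$. For $a,b\in F^2$ and $c\in F$, let $[a,b,c]$ be the unipotent $F$-linear map
$$(x,y,z)\mapsto(x,\;y+xb,\;z+a\cdot y+cx)$$
of $M$, where $a\cdot y=a_1y_1+a_2y_2$. Then
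$$[a,b,c]\,[a',b',c']=[a+a',\,b+b',\,c+c'+a\cdot b'],$$
and the commutator of these two elements is $[0,0,a\cdot b'-a'\cdot b]$. Hence
$$E:=\{[a,b,c]\mid b_1=a_1+\psi(a_2)\}$$
is a group of order $q^4$, with free parameters $a_1,a_2,b_2,c$. It has normal subgroups $Z<B<E_0$ of orders $q,q^2,q^3$, defined inside $E$ by
$$Z:\ a=b=0,\qquad B:\ a=0,\qquad E_0:\ a_2=0.$$
The group $E_0$ is abelian, because $b_1=a_1$ on it. Since $E'\leq Z$, any subgroup of $E$ meeting $Z$ trivially is abelian too.

\begin{lem}\label{degT}
If $B\leq T\leq E$ and $TE_0=E$, then $T$ has $|T|/q$ linear characters and all its other irreducible characters have degree $q$.
\end{lem}

\begin{proof}
The subgroup $T_0=T\cap E_0$ is abelian and normal of index $q$ in $T$. If $e\in T\smallsetminus T_0$, then $a_2\neq0$ for $e$, so the commutators of $e$ with the elements of $B$ fill $Z$. Therefore $T'=Z$, and $e$ moves every linear character of $T_0$ that is non-trivial on $Z$. These characters induce irreducibly to $T$.
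\end{proof}

For $v\in M$ let $E_v$ be the stabilizer of $v$. For a two-dimensional $F$-subspace $\Pi$ of $M$ (a \emph{plane}), let $E_\Pi$ and $\CB_E(\Pi)$ be its setwise and pointwise stabilizers. Let $M_0<M_1$ be the subspaces of $M$ defined by $x=y=0$ and by $x=0$.

\begin{lem}\label{stab}
The stabilizers of the non-zero vectors $v=(x,y,z)$ and of the planes $\Pi$ are as follows.
$$
\begin{array}{l|c|c}
v & |E:E_v| & \cd(E_v)\\ \hline
x=0,\ y=0 & 1 & \{1,q\}\\
x=y_1=0\neq y_2 & q & \{1\}\\
x=0\neq y_1 & q & \{1,q\}\\
x\neq0 & q^3 & \{1\}
\end{array}
\qquad
\begin{array}{ll|c|c}
& \Pi & |E:E_\Pi| & \cd(E_\Pi)\\ \hline
{\rm(a)} & M_0<\Pi<M_1 & 1 & \{1,q\}\\
{\rm(b)} & M_0\not\leq\Pi<M_1 & q^2 & \{1\}\\
{\rm(c)} & \Pi\cap M_1=M_0 & q^2 & \{1\}\\
{\rm(d)} & \text{all other planes} & q^3 & \{1\}
\end{array}
$$
In cases {\rm(a)} and {\rm(c)}, $\CB_E(\Pi)=E_v$ for any $v\in\Pi\smallsetminus M_0$. In case {\rm(b)}, $\CB_E(\Pi)=E_\Pi$. In case {\rm(d)}, $\Pi\cap M_1$ is spanned by a vector $(0,y,z)$ with $y\neq0$, and
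\begin{equation}\label{wild}
|\CB_E(\Pi)|=\begin{cases}|\ker(\psi-\lambda)| & \text{if }y_1\neq0,\text{ where }\lambda=y_2/y_1,\\ 1&\text{if }y_1=0.\end{cases}
\end{equation}
Here $\psi-\lambda$ denotes the map $u\mapsto\psi(u)-\lambda u$ of $F$.
\end{lem}

\begin{proof}
If $x=0$, then $E_v$ is defined by $a\cdot y=0$. This gives $E$ and $E_0$ in the first two rows. In the third row it gives the subgroup $a_1=-(y_2/y_1)a_2$, to which Lemma \ref{degT} applies, as it does to $E$. If $x\neq0$, then $E_v$ is defined by $b=0$ and $c=-a\cdot y/x$. Now $a_2$ is free and $a_1=-\psi(a_2)$, so $|E_v|=q$; also $E_v\cap Z=1$.

We turn to the planes. The group $E$ acts trivially on $M_0$ and on $M_1/M_0$, which settles (a). In case (b), $\Pi$ is a complement to $M_0$ in $M_1$. As $[a,b,c]$ adds $(0,0,a\cdot y)$ to $(0,y,z)$, it stabilizes $\Pi$ only if $a=0$, and then it centralizes $\Pi$. So $E_\Pi=\CB_E(\Pi)=B$. In case (c), $E_\Pi$ is defined by $b=0$, and is abelian of order $q^2$.

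In case (d), $\Pi$ has a basis $(1,y',z')$, $(0,y,z)$ with $y\neq0$. An element of $E_\Pi$ stabilizes $\Pi\cap M_1$, so it fixes the second basis vector and adds a multiple of it to the first. Thus $[a,b,c]\in E$ lies in $E_\Pi$ if and only if
$$a\cdot y=0,\qquad b=ty,\qquad c=tz-a\cdot y'$$
for some $t\in F$, and it lies in $\CB_E(\Pi)$ if and only if moreover $t=0$. In particular $E_\Pi\cap Z=1$. If $y_1\neq0$, then $a_1=-\lambda a_2$, and the equation defining $E$ becomes
$$ty_1=\psi(a_2)-\lambda a_2.$$
So $a_2$ is free and determines the other parameters, and $t=0$ exactly when $a_2\in\ker(\psi-\lambda)$. If $y_1=0$, then $a_2=0=b_1$, so $a=0$ and $t$ is free. In both cases $|E_\Pi|=q$ and \eqref{wild} holds.
\end{proof}

Let $K=\SL_2(q)\times E$ act on $W=\Hom_F(F^2,M)$ by $(h,e)w=e\circ w\circ h^{-1}$. This action is faithful, since $E$ contains no non-trivial scalar. Let $V$ be the character group of $W$, so that $\Irr(V)=W$ as a $K$-module, and put
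$$G_\psi:=V\rtimes K.$$

\begin{prop}\label{main-ex}
Let $P\in\Syl_p(G_\psi)$.
\begin{enumerate}[\rm(i)]
\item $\cd(G_\psi)=\{d,\,qd\mid d\in\cd(\SL_2(q))\}\cup\{(q^2-1)q^i\mid 0\leq i\leq4\}$, and the multiplicities of these degrees do not depend on $\psi$.
\item $\cd(P)=\{q^i\mid 0\leq i\leq5\}\cup\{q^5/|\ker(\psi-\lambda)| \mid \lambda\in F\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma \ref{cliff}(i) and distinguish the maps $w\in W$ by their rank.

\smallskip
(i) If $w=0$, we obtain the degrees of $\SL_2(q)\times E$, which form the first set.

Let $w$ have rank one, say $w(u)=\mu(u)v$ for a linear form $\mu$ on $F^2$. If $(h,e)$ fixes $w$, then $v$ is an eigenvector of the unipotent map $e$. So $e$ fixes $v$, and $h$ fixes $\mu$. Thus $K_w=U_\mu\times E_v$, where $U_\mu$ is a Sylow $p$-subgroup of $\SL_2(q)$, which is abelian of index $q^2-1$. By Lemma \ref{stab}, the resulting degrees are $(q^2-1)q^i$ with $0\leq i\leq3$.

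Let $w$ have rank two and image $\Pi$. Then $(h,e)$ fixes $w$ if and only if $e\in E_\Pi$ and $h=w^{-1}ew$. The map $w^{-1}ew$ is unipotent, so it does lie in $\SL_2(q)$. Hence
\begin{equation}\label{graph}
K_w=\{(w^{-1}ew,e)\mid e\in E_\Pi\}\cong E_\Pi,\qquad |K:K_w|=q(q^2-1)|E:E_\Pi|.
\end{equation}
By Lemma \ref{stab}, the resulting degrees are $(q^2-1)q^i$ with $1\leq i\leq4$.

For each $w$, the order of $K_w$ and its degrees, counted with multiplicity, do not depend on $\psi$, by Lemmas \ref{degT} and \ref{stab}. So the multiplicities in $G_\psi$ do not depend on $\psi$ either.

\smallskip
(ii) We may take $P=V\rtimes Q$, where $Q=U\times E$ and $U\in\Syl_p(\SL_2(q))$. Distinct Sylow $p$-subgroups of $\SL_2(q)$ intersect trivially. So a $p$-subgroup of $\SL_2(q)$ either lies in $U$ or meets $U$ trivially, and it has conjugates of both kinds.

If $w=0$ we obtain the degrees $1$ and $q$. If $w$ has rank one, then $Q_w$ is $U\times E_v$ or $1\times E_v$. Both occur, and they give the degrees $q^i$ with $0\leq i\leq4$.

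If $w$ has rank two and image $\Pi$, then \eqref{graph} shows that $Q_w$ is either $K_w\cong E_\Pi$ or $1\times\CB_E(\Pi)$. Both occur as $w$ runs over the maps with image $\Pi$. By Lemma \ref{stab}, the first possibility gives degrees among $q,\ldots,q^4$, and so does the second in cases (a)--(c). In case (d) the second possibility gives the degree $q^5/|\CB_E(\Pi)|$. Now apply \eqref{wild}.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $n\geq2$. Choose a finite field $F_0$ of characteristic $p$ with $n$ distinct elements $\lambda_1,\ldots,\lambda_n$, and let $F$ be its extension of degree $n(n+1)/2$. Write $F=F_1\oplus\cdots\oplus F_n$, where $F_i$ is an $F_0$-subspace of dimension $i$, and let $\psi$ be the $F_0$-linear map that is multiplication by $\lambda_i$ on $F_i$. Put $G=G_\psi$. Since $V$ is a self-centralizing normal $p$-subgroup, $G$ has only one $p$-block.

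The degrees of $\SL_2(q)$ are $1$, $q$ and some of the four numbers $q\pm1$, $(q\pm1)/2$. So Proposition \ref{main-ex}(i) gives (1), with at most $3+8+5=16$ degrees. We have $\ker(\psi-\lambda_i)=F_i$, so by Proposition \ref{main-ex}(ii) the $n$ numbers $q^5/|F_0|^i$ are degrees of $P$. This is (2). For (3), let $G^*$ be the group obtained from $\psi=0$, and apply both parts of the proposition.
\end{proof}

\begin{rem}\label{solv}
Inequality \eqref{conj} also fails for solvable groups, for every $p$. Let $F=\FF_{p^p}$ and let $N$ be the group of upper unitriangular $3\times3$ matrices over $F$. Let $H=F^\times\rtimes\operatorname{Gal}(F/\FF_p)$ act on $N$, with $t\in F^\times$ acting as conjugation by $\operatorname{diag}(t,1,1)$, and put $G=N\rtimes H$. The non-linear irreducible characters of $N$ have degree $p^p$ and are permuted regularly by $F^\times$. Their stabilizers in $H$ have order $p=|H|_p$, and it follows that $h(G)=\{0,1,p\}$. The Galois group fixes some but not all of these characters, so $h(P)=\{0,1,p,p+1\}$ for $P\in\Syl_p(G)$. Now take the direct product of $G$ with $j-1$ extraspecial groups of order $p^{2p+5}$. Its degrees have $3j$ different $p$-parts, while its Sylow $p$-subgroup has $4j$ degrees.
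\end{rem}

\section{Orbit sizes in coprime actions}

We recall that a $p$-group acting faithfully on a $p'$-group $U$ also acts faithfully on $\Irr(U)$. Indeed, an automorphism of $p$-power order fixing all irreducible characters fixes all conjugacy classes. Its fixed-point subgroup then meets every class, and so equals $U$.

\begin{prop}\label{orbits}
There is a function $\rho$ with the following property. Let a $p$-group $D$ act faithfully on a $p'$-group $U=\prod_{i\in I}U_i$, permuting the non-trivial direct factors $U_i$. Assume that no group $\NB_D(U_i)/\CB_D(U_i)$ contains an elementary abelian subgroup of rank $3$. If $D$ has at most $m$ orbit sizes on $\Irr(U)$, then every elementary abelian subgroup $A$ of $D$ has rank at most $\rho(m)$.
\end{prop}

\begin{proof}
We use induction on $m$, starting with $\rho(1)=0$. Let $m\geq2$ and put
$$m^*=\max(m,4),\qquad \rho'=2+m^*\bigl(4+\rho(m-1)\bigr),\qquad \rho(m)=m^*\rho'.$$
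For $J\subseteq I$ write $U_J=\prod_{i\in J}U_i$. The \emph{support} of $\theta\in\Irr(U)$ is the set of $i$ for which the component of $\theta$ in $\Irr(U_i)$ is non-trivial. We identify $\Irr(U_J)$ with the set of characters supported in $J$, and write $\theta\eta$ for the product of two characters with disjoint supports.

\smallskip
(a) Let $\BC$ be either the set of $D$-orbits on $I$, or a system of $p$ blocks permuted transitively by $D$. Let $A_0\leq A$ stabilize every member of $\BC$. We claim that $A_0$ acts faithfully on $U_{J_1}\times\cdots\times U_{J_u}$ for some $J_1,\ldots,J_u\in\BC$ with $u\leq m$.

Choose $J_1,\ldots,J_u$ so that the groups $A_j=\CB_{A_0}(U_{J_1}\cdots U_{J_j})$ decrease strictly to $A_u=1$. Choose $\theta_j\in\Irr(U_{J_j})$ not fixed by $A_{j-1}$. For $j<u$, an element of $D$ fixing $\theta_1\cdots\theta_j$ stabilizes each of $J_1,\ldots,J_j$. This is clear for orbits, and for blocks it holds because a $p$-cycle preserves no non-empty proper subset of $\BC$. So the stabilizer of $\theta_1\cdots\theta_j$ is $D_{\theta_1}\cap\cdots\cap D_{\theta_j}$. It contains $A_j$, but not $A_{j-1}$ if $j\geq1$. For $j=0,\ldots,u-1$ these stabilizers therefore decrease strictly, and $u\leq m$.

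\smallskip
(b) We show that $A$ has rank at most $\rho'$ if $D$ is transitive on $I$. If $|I|\leq2$, the rank is at most $5$. Otherwise $D$ has a system $\BC$ of $p$ blocks if $p$ is odd, and of four blocks if $p=2$. In the latter case we may assume that $D$ also preserves a partition of $\BC$ into two pairs. The kernel $A_0$ of the action of $A$ on $\BC$ has index at most $p^2$ in $A$.

Every $J\in\BC$ supports a non-trivial character whose stabilizer in $A_0$ has index at most $p^2$. To see this, take $i\in J$ and $1\neq\tau\in\Irr(U_i)$, and write $A_0=\NB_{A_0}(U_i)\times A^*$. Then $\prod_{a\in A^*}\tau^a$ is fixed by $\CB_{A_0}(U_i)\times A^*$.

Fix $J\in\BC$. If $p$ is odd, let $\theta$ be such a character supported in a block other than $J$. If $p=2$, let $\theta$ be the product of two such characters, one for each block of the pair not containing $J$. Then $D_\theta<D$ and $|A_0:A_0\cap D_\theta|\leq p^4$. Let $S$ be the stabilizer of $J$ in $D_\theta$.

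Let $1\neq\eta\in\Irr(U_J)$. An element of $D$ fixing $\theta\eta$ preserves the set of blocks that meet its support. If $p$ is odd, these are two of the $p$ blocks, so the element stabilizes every block. If $p=2$, they are all the blocks except the one paired with $J$, so again the element stabilizes $J$. Hence $D_{\theta\eta}=S_\eta$. So the orbit sizes of $D$ include the numbers $|D:S|\,d$, for all orbit sizes $d>1$ of $S$ on $\Irr(U_J)$, and also the two smaller numbers $1$ and $|D:D_\theta|$. It follows that $S$ has at most $m-1$ orbit sizes on $\Irr(U_J)$.

The induction hypothesis applies to the action of $S/\CB_S(U_J)$ on $U_J$. Since $A_0\cap D_\theta\leq S$, the group $A_0/\CB_{A_0}(U_J)$ has rank at most $4+\rho(m-1)$. This holds for every $J\in\BC$. By (a), or because $|\BC|=4$, the group $A_0$ acts faithfully on a product of at most $m^*$ of the groups $U_J$. So $A$ has rank at most $\rho'$.

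\smallskip
(c) In general, (b) shows that $A/\CB_A(U_J)$ has rank at most $\rho'$ for every $D$-orbit $J$ on $I$. By (a), $A$ has rank at most $m^*\rho'$.
\end{proof}

\begin{lem}\label{chief}
Let a $p$-group $D$ act faithfully on a characteristically simple $p'$-group $U$. If $|h(U\rtimes D)|\leq m$, then $D$ has rank at most $3\rho(m)^2$.
\end{lem}

\begin{proof}
By Lemma \ref{cliff}(ii), $D$ has at most $m$ orbit sizes on $\Irr(U)$. In view of Lemma \ref{rank}, it is enough to find a decomposition of $U$ as in Proposition \ref{orbits}.

If $U$ is non-abelian, take its simple factors. A $p$-group of automorphisms of a simple $p'$-group is cyclic \cite[Theorem 7.1.2]{GLS}.

If $U$ is abelian, then it is a direct sum of irreducible $D$-modules, each induced from a primitive irreducible module for a subgroup. So we may choose the $U_i$ to be primitive irreducible modules for their stabilizers. All abelian normal subgroups of $\NB_D(U_i)/\CB_D(U_i)$ are then cyclic. By \cite[Theorem 5.4.10]{Go} this group is cyclic, dihedral, semidihedral or generalized quaternion, and none of these has an elementary abelian subgroup of rank $3$.
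\end{proof}

\section{Modules in characteristic $p$}

Throughout this section, $H=K\rtimes D$, where $K$ is a $p'$-group and $D$ is a $p$-group with $\CB_D(K)=1$. Furthermore, $V$ is a finite $\FF_pH$-module with $\CB_K(V)=1$, and
$$G=V\rtimes H,\qquad |h(G)|\leq m.$$
We write $W=\Irr(V)$ additively. A normal subgroup $C$ of $D$ will be called \emph{closed} if $C=\CB_D(\CB_W(C))$. The group $D$ is closed, and so is $\CB_D(\CB_W(X))$ for every $X\unlhd D$.

\begin{lem}\label{value}
Let $C$ be closed, with $|D:C|=p^c$, and suppose that $D/C$ has rank at most $r\geq1$. Then $h(G)$ meets $[c/(k+r),c]$.
\end{lem}

\begin{proof}
Put $K_0=\CB_K(C)$ and $R=\CB_D(K_0)\geq C$. Write $|D:R|=p^{c_1}$ and $|R:C|=p^{c_2}$. As $c=c_1+c_2$, it suffices to show that $h(G)$ meets both $[c_1/k,c]$ and $[c_2/r,c]$.

The group $K_0\rtimes(D/R)$ has no non-trivial normal $p$-subgroup. By Theorem \ref{YQ}, $h(K_0D)$ meets $[c_1/k,c_1]$. The Glauberman correspondence \cite[Theorem 13.1]{Is} is a bijection between the $C$-invariant irreducible characters of $K$ and $\Irr(K_0)$. It commutes with the action of $D$, since $C\unlhd D$. Hence $h(K_0D)\subseteq h(KD)\subseteq h(G)$ by Lemma \ref{cliff}(ii), and $h(G)$ meets $[c_1/k,c]$.

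Choose $w\in\CB_W(C)$ whose $R$-orbit has the largest possible size, say $p^a$. Every subgroup of $R/C$ of index at most $p^a$ contains the $a$-th iterated Frattini subgroup of $R/C$. The latter therefore acts trivially on $\CB_W(C)$, and so it is trivial because $C$ is closed. Thus $c_2\leq ar$.

Let $T\geq C$ be the stabilizer in $D$ of the $K$-orbit of $w$. This orbit has $p'$-size, so $|H:H_w|_p=|D:T|$. By Lemma \ref{cliff}(i), $|D:T|\in\cd_p(G)$. Also, $T\cap R$ fixes some vector $w'$ in the $K$-orbit of $w$. Both $w$ and $w'$ are fixed by $C$, so they are conjugate under $K_0$ by \cite[Corollary 13.9]{Is}. Since $R$ centralizes $K_0$, the group $T\cap R$ fixes $w$. Therefore
$$p^{c}\geq|D:T|\geq|R:T\cap R|\geq p^a\geq p^{c_2/r}.\qedhere$$
\end{proof}

\begin{lem}\label{order}
Let $L$ be closed, and suppose that $D/L$ has rank at most $r\geq1$. Then $\log_p|D:L|$ is bounded in terms of $m$ and $r$.
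\end{lem}

\begin{proof}
Let $C>L$ be closed. Then $\CB_W(C)<\CB_W(L)$. As $C$ and $W$ are $p$-groups, there is $w\in\CB_W(L)\smallsetminus\CB_W(C)$ with $[w,C]\leq\CB_W(C)$. The map $x\mapsto[w,x]$ is a non-trivial homomorphism from $C$ to the elementary abelian group $\CB_W(C)$, and its kernel contains $\Phi(C)L$. So the closed subgroup $C^+=\CB_D(\CB_W(\Phi(C)L))$ fixes $w$, and
$$\Phi(C)L\leq C^+<C.$$
In particular $|C:C^+|\leq p^r$. Starting from $D$, we obtain a chain of closed subgroups $D=C_0>C_1>\cdots>C_t=L$ whose successive indices are at most $p^r$. By Lemma \ref{value}, we can apply Lemma \ref{scale} with $\mathcal H=h(G)$, $\ell_i=\log_p|D:C_i|$, $c=k+r$ and $\varphi(x)=x+r$.
\end{proof}

\begin{prop}\label{layer}
The number $\log_p|D|$ is bounded in terms of $m$.
\end{prop}

\begin{proof}
Let $K=K_0>K_1>\cdots>K_t=1$ be part of a chief series of $H$. Put
$$L_i=\CB_D(K/K_i),\qquad \ell_i=\log_p|D:L_i|,$$
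so that $L_0=D$ and $L_t=1$. We have $K_iL_i\unlhd H$, and $H/K_iL_i\cong(K/K_i)\rtimes(D/L_i)$ has no non-trivial normal $p$-subgroup. By Theorem \ref{YQ}, $h(G)$ meets $[\ell_i/k,\ell_i]$. By Lemma \ref{scale}, it is enough to bound $\ell_{i+1}$ in terms of $m$ and $\ell_i$.

Write $L=L_{i+1}$ and $U=K_i/K_{i+1}$. By coprimality, an element of $L_i$ centralizing $U$ centralizes $K/K_{i+1}$. So $L_i/L$ acts faithfully on $U$. The group $U\rtimes(L_i/L)\cong K_iL_i/K_{i+1}L$ is normal in $H/K_{i+1}L$, and the $p$-part of its index is $p^{\ell_i}$. By Lemmas \ref{cliff}(iii) and \ref{chief}, the rank of $D/L$ is at most
$$\ell_i+3\rho\bigl((\ell_i+1)m\bigr)^2.$$

By Lemma \ref{order}, it remains to see that $L$ is closed. The group $\CB_K(L)\times L$ acts on $W$, and $\CB_K(L)$ acts faithfully. By Thompson's $P\times Q$ lemma \cite[Theorem 5.3.4]{Go}, $\CB_K(L)$ acts faithfully on $\CB_W(L)$. Suppose that $d\in D$ centralizes $\CB_W(L)$. Then so does the subgroup $[\CB_K(L),d]$ of $\CB_K(L)$, which is therefore trivial. Since $L$ centralizes $K/K_{i+1}$, coprimality gives $K=K_{i+1}\CB_K(L)$. Hence $d$ centralizes $K/K_{i+1}$, that is, $d\in L$.
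\end{proof}

\section{Proof of Theorem B and of Theorem C}

\begin{lem}\label{radical}
Let $|h(G)|\leq m$ and $s_p(G)\leq s$, and let $R$ be the largest normal $p$-solvable subgroup of $G$. Then $\log_p|G:R|_p$ is bounded in terms of $m$ and $s$.
\end{lem}

\begin{proof}
We may assume that $R=1<G$. The socle of $G$ is then a product $N=S_1\times\cdots\times S_n$ of non-abelian simple groups of order divisible by $p$, and $\CB_G(N)=1$. So $|G|_p\leq p^{ns}(n!)_p\leq p^{n(s+1)}$, and it suffices to bound $n$.

By the It\^o--Michler theorem there are $\alpha_i\in\Irr(S_i)$ of degree divisible by $p$. For $1\leq j\leq n$ put
$$T=S_1\times\cdots\times S_j,\qquad Y=T\times\CB_G(T),\qquad \alpha=\alpha_1\times\cdots\times\alpha_j\times1\in\Irr(Y).$$
Let $P\in\Syl_p(G)$ and $P_0=\bigcap_{i\leq j}\NB_P(S_i)$. Then $|P:P_0|\leq n^j$, and $P_0/(P_0\cap Y)$ embeds in $\prod_{i\leq j}\Out(S_i)$. Hence
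$$\alpha^G(1)_p\leq|P:P\cap Y|\,|T|_p\leq n^jp^{js}.$$
Some irreducible constituent $\chi$ of $\alpha^G$ has $\chi(1)_p\leq\alpha^G(1)_p$. It lies over $\alpha_N\in\Irr(N)$, so $p^j$ divides $\chi(1)$. Thus $h(G)$ meets $[j,uj]$, where $u=s+\lceil\log_2n\rceil$.

The intervals $[j,uj]$ for $j=1,u+1,\ldots,(u+1)^{m-1}$ are pairwise disjoint and do not contain $0\in h(G)$. As $|h(G)|\leq m$, we must have $n<(s+\lceil\log_2n\rceil+1)^{m-1}$, and this bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $R$ be as in Lemma \ref{radical}. Then $\OB_{p',p}(R)=\OB_{p',p}(G)$. By that lemma and Lemma \ref{cliff}(iii), both $\log_p|G:R|_p$ and $|h(R)|$ are bounded in terms of $m$ and $s$. So we may assume that $G$ is $p$-solvable.

Define $N_0=1$ and $N_{i+1}/N_i=\OB_{p',p}(G/N_i)$. For $i\geq1$ write $|G:N_i|_p=p^{a_i}$. We have to bound $a_1$, and we know that $a_i=0$ for large $i$. Since $\OB_p(G/N_i)=1$ for $i\geq 1$, Theorem \ref{YQ} shows that $h(G)$ meets $[a_i/k,a_i]$. By Lemma \ref{scale}, applied to the $a_i$ in reverse order, it suffices to bound $a_i$ in terms of $m$ and $a_{i+1}$.

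Passing to a quotient of $G$, we may assume that $i=1$ and $\OB_{p'}(G)=1$. Put $Q=N_1=\OB_p(G)$ and let $K$ be a Hall $p'$-subgroup of $\OB_{p,p'}(G)$. By the Hall--Higman lemma $\CB_G(Q)\leq Q$. So $K$ acts faithfully on $Q$, and hence on $Q/\Phi(Q)$. Let $Q_0/\Phi(Q)$ be the fixed-point subgroup of $K$ on $Q/\Phi(Q)$. As $QK\unlhd G$, we have $Q_0\unlhd G$. For $V=Q/Q_0$, coprimality gives $\CB_V(K)=1$ and $\CB_K(V)=1$.

By the Frattini argument, the normalizer $H$ of the image of $K$ in $N_2/Q_0$ is a complement to $V$. Now $H\cong N_2/Q$ has a normal $p$-complement and $\OB_p(H)=1$. So $H=K\rtimes D$, where $\CB_D(K)=1$ and $|D|=p^{a_1-a_2}$. By Lemma \ref{cliff}(iii),
$$|h(V\rtimes H)|\leq|h(N_2)|\leq(a_2+1)m.$$
Proposition \ref{layer} now bounds $a_1-a_2$ in terms of $m$ and $a_2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
Factoring out $\OB_{p'}(G)$ preserves the hypotheses and the isomorphism type of $P$. So we may assume that $\OB_{p'}(G)=1$. Put $N=\OB_p(G)$. By Theorem B, $|P:N|=p^a$ with $a\leq g(m,s)$. Let $\xi\in\Irr(P)$, choose $\theta\in\Irr(N)$ under $\xi$, and choose $\chi\in\Irr(G)$ over $\theta$. By Lemma \ref{cliff}(iii), both $\xi(1)$ and $\chi(1)_p$ lie between $\theta(1)$ and $p^a\theta(1)$. So every member of $h(P)$ differs by at most $a$ from a member of $h(G)$, and $|\cd(P)|\leq(2a+1)m$.

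If $G$ is $p$-solvable, the irreducible characters of its principal $p$-block are those of $G/\OB_{p'}(G)$, by Fong's theorem \cite[Theorem 10.20]{Na}. The last assertion follows by applying the first to this quotient, with $s=0$.
\end{proof}

\end{document}
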